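\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}

\title{The unruly Picard group of a symmetric algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In this paper we determine which groups and Lie algebras occur as the outer
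symmetries of a finite-dimensional symmetric algebra. Over any field, every
affine group scheme of finite type is the outer automorphism group of a
symmetric algebra with 23 simple modules. In particular, the first Hochschild
cohomology of a non-semisimple symmetric algebra can vanish. More generally, it
can be any algebraic Lie algebra in characteristic zero, and any restricted Lie
algebra in positive characteristic. Our main tool is the group of implementers
of a bimodule.
\end{abstract}

\tableofcontents

\section{Introduction}

The symmetries of a finite-dimensional algebra $A$, taken up to inner ones, are
recorded by the Picard group $\Pic(A)$ of invertible bimodules and by the Lie
algebra $\HH^1(A)$ of derivations modulo inner derivations. Both are governed by
the outer automorphism group of $A$. Its identity component is invariant under
derived equivalences \cite{HS,Ro} and, for self-injective algebras, under stable
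equivalences of Morita type \cite{Ro}. This has made it a standard tool for
\emph{symmetric} algebras, the class that contains the group algebras of finite
groups and their blocks.

The available results suggest that these symmetries are tightly constrained. The
Lie algebra $\HH^1(A)$ has been described for monomial algebras \cite{St} and
shown to be solvable for large classes of algebras \cite{ER,RSS}. For blocks
with one simple module it is simple only in very special situations \cite{LR}.
For symmetric algebras it also seems reluctant to vanish. It is non-zero for
every trivial extension algebra \cite{CMRS}, and for every split symmetric
algebra with a loop in its quiver \cite{BKL}, although general algebras with
loops need not have outer derivations \cite{BL}. It is non-zero for every
non-semisimple group algebra, by a theorem that rests on the classification of
finite simple groups \cite{FJL}, and Linckelmann has asked whether the same holds
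for every block of positive defect \cite{Li}. Two questions arise that, to our
knowledge, have not been answered. Does every non-semisimple symmetric algebra
have an outer derivation? And which Lie algebras, or which groups, occur at all?

We answer both. Our main result, Theorem \ref{th:main}, starts from an arbitrary
field $k$ and an arbitrary affine group scheme $G$ of finite type over $k$,
which need not be smooth or connected. It produces a connected, non-semisimple
symmetric algebra $A$ with an action of $G$ such that
\[
G(R)\longrightarrow \Out_R(A)
\]
is an isomorphism for every commutative local $k$-algebra $R$. Here $\Out_R(A)$
is the group of $R$-linear automorphisms of $A\otimes R$ modulo inner ones. The
algebra has 23 simple modules and Loewy length at most 10, whatever $G$ is. This
has the following consequences.
\begin{enumerate}[(1)]
\item
Over every field there are non-semisimple symmetric algebras with $\HH^1(A)=0$.
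An explicit one has dimension 84 (Proposition \ref{prop:core} and
Remark \ref{rem:core}).
\item
In characteristic zero, the Lie algebras of the form $\HH^1(A)$ are exactly the
Lie algebras of linear algebraic groups. In positive characteristic they are
exactly the finite-dimensional restricted Lie algebras. Each of them comes from
a symmetric algebra (Corollary \ref{cor:lie}).
\item
Every finite group, including the trivial one, is the Picard group of a
connected non-semisimple symmetric algebra (Corollary \ref{cor:pic}).
\end{enumerate}

The method comes from the work of Kristel, Ludewig and Waldorf on algebra
bundles \cite{KLW}. They attach to a bimodule $M$ its \emph{group of
implementers}, which consists of the automorphisms of $M$ that cover
automorphisms of the two algebras. They call $M$ \emph{implementing} if all
automorphisms in the identity components are covered in this way. For them,
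non-implementing bimodules are the obstacle to a composition law for bimodule
bundles. We use the same bimodules as a cutting tool. When two algebras are
glued along $M$, the automorphisms of the result that respect the gluing are
precisely the implementers of $M$, so every automorphism that is not implemented
is lost. Seven modules suffice to cut a projective linear group down to $G$
(Theorem \ref{th:directed}).

The algebra $\Gamma$ obtained in this way is far from symmetric. The usual remedy
is to pass to its trivial extension $\Gamma\oplus\Gamma^*$, but this does
\emph{not} solve our problem. The bimodule $\Gamma^*$ has the scalars as
additional implementers, and they contribute an unwanted multiplicative group.
To remove it, we construct a symmetric algebra whose socle cannot be rescaled.
The reason is that three of its cycles use the same arrows as two others, so
that a common scaling factor satisfies $\lambda^3=\lambda^2$. A connected sum
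then imposes $\lambda=1$ on the trivial extension.

Some ingredients are classical. The infinitesimal form of the gluing statement
is contained in Happel's exact sequence for one-point extensions \cite{Ha}.
Presenting $G$ as a stabilizer of subspaces goes back to Chevalley, and our
connected sum is modelled on the one for commutative Gorenstein rings
\cite{AAM}. The closest realization theorems that we know concern other kinds of
objects: Gordeev and Popov \cite{GP} realize linear algebraic groups by simple
non-associative algebras, and Florence \cite{Fl} realizes them by smooth
projective varieties.

We should say clearly what is not achieved. Our symmetric algebras are not blocks
of group algebras (Remark \ref{rem:core}), and we do not decide Linckelmann's
question. Our result does show that a positive answer cannot come from an
argument that is valid for all symmetric algebras.

Section \ref{sec:pic} fixes what it means to realize a group scheme and collects
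the facts about implementers. Section \ref{sec:directed} constructs $\Gamma$.
Section \ref{sec:symmetric} turns it into a symmetric algebra and proves the
main result. The description of $G$ as a stabilizer is supplied in
Appendix \ref{sec:stab}.

\section{The Picard group of an algebra}\label{sec:pic}

Throughout, $k$ is an arbitrary field. Algebras are associative, unital and
finite-dimensional over $k$, and modules are finite-dimensional. The letter $R$
always denotes a commutative \emph{local} $k$-algebra, and we write
$X_R:=X\otimes_k R$. Automorphisms of $X_R$ are understood to be $R$-linear.

\subsection{Automorphisms with coefficients}

An algebra $A$ with radical $J$ is \emph{elementary} if $A/J\cong k^I$ for a
finite set $I$. We then fix orthogonal idempotents $e_i\in A$, for $i\in I$, that
lift the standard basis. The \emph{quiver} of $A$ has vertex set $I$ and
$\dim e_i(J/J^2)e_j$ arrows from $i$ to $j$. A \emph{symmetry} of the quiver is a
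permutation of $I$ that preserves these numbers.

\begin{definition}[Based and diagonal automorphisms]
An automorphism of $A_R$ is \emph{based} if it fixes every $e_i$. It is
\emph{diagonal} if it is conjugation by an element $\sum_i t_ie_i$ with
$t_i\in R^\times$.
\end{definition}

A based automorphism preserves each component $e_iA_Re_j$. A diagonal one
multiplies this component by $t_it_j^{-1}$.

\begin{lemma}\label{lem:idempotents}
Let $A$ be elementary and let $\phi$ be an automorphism of $A_R$. Then there are
a symmetry $\pi$ of the quiver and a unit $u\in A_R$ such that
$u\phi(e_i)u^{-1}=e_{\pi(i)}$ for all $i$.
\end{lemma}

\begin{proof}
Let $K$ be the residue field of $R$. The radical of $A_K$ is $J_K$, so the
reduction of $\phi$ induces an automorphism of $A_K/J_K=K^I$. This automorphism
is given by a permutation $\pi$. Put $u:=\sum_i e_{\pi(i)}\phi(e_i)$, so that
$u\phi(e_i)=e_{\pi(i)}u$. The reduction of $u$ lies in $1+J_K$. Multiplication
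by $u$ on the free $R$-module $A_R$ therefore has invertible determinant, and $u$
is a unit. The reduction of $u\phi(-)u^{-1}$ maps $e_i(J_K/J_K^2)e_j$
isomorphically onto $e_{\pi(i)}(J_K/J_K^2)e_{\pi(j)}$. Hence $\pi$ is a symmetry.
\end{proof}

\begin{definition}[Realization]
Let $G$ be an affine group scheme of finite type over $k$, acting on $A$ by
algebra automorphisms. We say that $A$ \emph{realizes} $G$ if
$G(R)\to\Out_R(A)$ is bijective for every commutative local $k$-algebra $R$.
\end{definition}

\begin{lemma}\label{lem:realize}
If an elementary algebra $A$ realizes $G$, then $\Pic(A)\cong G(k)$, and
$\HH^1(A)\cong\Lie(G)$ as Lie algebras. In positive characteristic, the second
isomorphism respects the $p$-operations.
\end{lemma}

\begin{proof}
Elementary algebras are basic. For a basic algebra, every invertible bimodule is
the identity bimodule twisted by an automorphism, and such a twist is trivial if
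and only if the automorphism is inner; see \cite{Bo} and \cite[Section 2 and
Appendix A]{KLW}. Thus $\Pic(A)\cong\Out_k(A)\cong G(k)$.

Differentiating the action gives a homomorphism $\xi\mapsto D_\xi$ of
(restricted) Lie algebras from $\Lie(G)$ to the derivations of $A$. We show that
it induces a bijection onto $\HH^1(A)$, using $R=k[\epsilon]/(\epsilon^2)$. If
$D_\xi=[a,-]$, then $\id+\epsilon D_\xi$ is conjugation by $1+\epsilon a$, and so
$\xi=0$. Now let $D$ be any derivation, and write
$\id+\epsilon D=u\,g(-)\,u^{-1}$ with $g\in G(R)$. Modulo $\epsilon$, the element
$g$ acts as an inner automorphism, so it reduces to $1$. Hence $g$ acts as
$\id+\epsilon D_\xi$ for some $\xi$, and the reduction of $u$ is central. After
dividing by this reduction we have $u=1+\epsilon a$, and then
$D=[a,-]+D_\xi$.
\end{proof}

\subsection{Implementers and gluing}

The following notion is taken from \cite[Section 3.1]{KLW}. We only add the
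coefficients $R$, which are needed to see non-reduced groups.

\begin{definition}[Implementers]
Let $M$ be an $A$-$B$-bimodule. The group $I_R(M)$ consists of the triples
$(\phi,u,\psi)$ of algebra automorphisms $\phi$ of $A_R$ and $\psi$ of $B_R$ and
a linear automorphism $u$ of $M_R$ such that
\[
u(amb)=\phi(a)\,u(m)\,\psi(b)\qquad\text{for all }a\in A_R,\ m\in M_R,\ b\in B_R .
\]
A left $A$-module is regarded as an $A$-$k$-bimodule. We then say that $u$
\emph{implements} $\phi$ if $(\phi,u,\id)\in I_R(M)$.
\end{definition}

\begin{proposition}\label{prop:gluing}
\leavevmode
\begin{enumerate}[(a)]
\item
Let $M$ be an $A$-$B$-bimodule. The automorphisms of
$\left(\begin{smallmatrix}A&M\\0&B\end{smallmatrix}\right)_R$ that fix the two
idempotents $1_A$ and $1_B$ form the group $I_R(M)$.
\item
Let $M$ be an $A$-$A$-bimodule, and let $A\oplus M$ be the algebra in which $M$
is an ideal of square zero. The automorphisms of $(A\oplus M)_R$ that preserve
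both summands are the maps $\phi\oplus u$ with $(\phi,u,\phi)\in I_R(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), an automorphism that fixes the two idempotents preserves $A_R$, $M_R$ and
$B_R$. In both cases we are therefore looking at a linear automorphism that acts
summand by summand. It is multiplicative if and only if it is multiplicative on
the algebra summands and satisfies the defining relation of $I_R(M)$.
\end{proof}

We need the implementers in two cases. The first will remove automorphisms, and
the second will create some.

\begin{lemma}\label{lem:cyclic}
Let $A$ be elementary, let $j$ be a vertex with $e_jAe_j=ke_j$, and let
$M=Ae_j/N$ for a proper submodule $N$. A based automorphism $\phi$ of $A_R$ is
implemented on $M$ if and only if $\phi(N_R)=N_R$. In this case its implementers
are the $R^\times$-multiples of the map that $\phi$ induces on $M_R$.
\end{lemma}

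\begin{proof}
Let $m\in M$ be the class of $e_j$, so that $e_jM_R$ is free on $m$. An
implementer $u$ preserves $e_jM_R$. Thus $u(m)=cm$ with $c\in R^\times$, and
$u(am)=c\,\phi(a)m$ for all $a\in A_Re_j$. This formula defines a bijective map
if and only if $\phi(N_R)=N_R$.
\end{proof}

The dual space $A^*$ is a bimodule via $(xfy)(w):=f(ywx)$. For an automorphism
$\phi$ of $A_R$ we put $\phi^\vee(f):=f\circ\phi^{-1}$.

\begin{lemma}\label{lem:dual}
We have $(\phi,u,\phi)\in I_R(A^*)$ if and only if $u=\lambda\phi^\vee$ for a
central unit $\lambda$ of $A_R$.
\end{lemma}

\begin{proof}
The definitions give $\phi^\vee(xfy)=\phi(x)\phi^\vee(f)\phi(y)$. Hence
$(\phi,u,\phi)$ is an implementer if and only if $u\circ(\phi^\vee)^{-1}$ is a
bimodule automorphism of $A_R^*$. By transposition these correspond to the
bimodule automorphisms of $A_R$, which are given by the central units.
\end{proof}

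\section{The Picard group of a directed algebra}\label{sec:directed}

In this section we realize a given affine group scheme $G$ of finite type by an
algebra whose quiver has no oriented cycles. Proposition \ref{prop:stab} provides
a representation $E$ of $G$ with $\dim E\ge2$, a fixed vector $z\ne0$, and
$G$-stable subspaces
\[
L_2\subseteq\Sym^2E\qquad\text{and}\qquad L_1,L_3,L_4,L_5,L_6,L_7\subsetneq E
\]
with the following two properties.
\begin{enumerate}[(S1)]
\item
Multiplication by $z$ is an injective map $E\to\Sym^2E/L_2$.
\item
The map $R^\times\times G(R)\to\GL(E_R)$, $(c,g)\mapsto cg$, is injective. Its
image consists of the elements that preserve all seven submodules $(L_j)_R$.
\end{enumerate}

\subsection{An algebra with many automorphisms}

Let $S:=\Sym E$. Let $\Lambda$ be the Beilinson algebra with vertices
$0,\dots,7$, given by $e_i\Lambda e_j=S_{j-i}$ for $i\le j$ and
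$e_i\Lambda e_j=0$ for $i>j$, with the multiplication of $S$. The group
$\GL(E_R)$ acts on $\Lambda_R$ by based automorphisms. A scalar $c$ acts as the
diagonal automorphism with $t_i=c^{-i}$.

\begin{lemma}\label{lem:beilinson}
Every based automorphism of $\Lambda_R$ is the composite of a diagonal
automorphism and an element of $\GL(E_R)$.
\end{lemma}

\begin{proof}
A based automorphism is determined by its restrictions $h_1,\dots,h_7$ to the
components $e_{i-1}\Lambda_Re_i=E_R$. Since $S$ is commutative, we have
$h_i(x)h_{i+1}(y)=h_i(y)h_{i+1}(x)$ in $(S_2)_R$ for all $x,y\in E_R$. With
$h:=h_{i+1}h_i^{-1}$ this reads $x\,h(y)=y\,h(x)$. Take for $x$ and $y$ two
distinct members of a basis of $E$. Comparing monomials shows that $h(x)=cx$ and
$h(y)=cy$ for a common $c\in R$. As $\dim E\geq 2$, it follows that $h$ is a
scalar. Thus all $h_i$ are unit multiples of $h_1$, and a diagonal automorphism
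accounts for these units.
\end{proof}

\subsection{Gluing along non-implementing modules}

For $1\le j\le7$, let $\mathfrak a_j\subseteq S$ be the ideal generated by
$L_j$. Define a submodule $N_j\subsetneq\Lambda e_j$ by
$e_iN_j:=(\mathfrak a_j)_{j-i}$, and put $M_j:=\Lambda e_j/N_j$. One of the
components of $N_j$ is $L_j$ itself, namely $e_0N_2$ for $j=2$ and $e_{j-1}N_j$
otherwise. Lemma \ref{lem:cyclic} therefore gives, for $h\in\GL(E_R)$,
\begin{equation}\label{eq:implemented}
h\text{ is implemented on }M_j\quad\Longleftrightarrow\quad
h\text{ preserves }(L_j)_R .
\end{equation}
This is the mechanism behind the non-implementing module over an exterior
algebra in \cite[Section 3.1]{KLW}: a linear substitution moves the annihilator.

We regard $M:=M_1\oplus\dots\oplus M_7$ as a $\Lambda$-$k^7$-bimodule and define
\[
\Gamma:=\begin{pmatrix}\Lambda&M\\0&k^7\end{pmatrix}.
\]
The new vertices are denoted $1',\dots,7'$. Since the subspaces $L_j$ are
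$G$-stable, $G$ acts on $\Gamma$ by based automorphisms. The algebra $\Gamma$ is
elementary, and $e_i\Gamma e_i=ke_i$ for every vertex $i$. Its quiver is
\[
\begin{array}{ccccccccc}
0&\Longrightarrow&1&\Longrightarrow&2&\Longrightarrow&\cdots&\Longrightarrow&7\\
 &&\downarrow&&\downarrow&&&&\downarrow\\
 &&1'&&2'&&&&7'
\end{array}
\]
where each double arrow stands for $\dim E\ge 2$ arrows. This quiver has no
non-trivial symmetry. Indeed, $0$ is its only source, and every other vertex is
singled out by its predecessor and the number of arrows that it receives.

\begin{lemma}\label{lem:gamma}
Let $J_\Gamma$ be the radical of $\Gamma$.
\begin{enumerate}[(a)]
\item
We have $J_\Gamma^9=0$, and the centre of $\Gamma_R$ is $R$.
\item
We have $\{x\in\Gamma\mid J_\Gamma x=0\}=e_0\Gamma$.
\item
Every based automorphism of $\Gamma_R$ is the composite of a diagonal
automorphism and an element of $G(R)$.
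\end{enumerate}
\end{lemma}

\begin{proof}
(a) The longest path in the quiver has length $8$. A central element commutes
with all $e_i$, so it has the form $\sum_it_ie_i$. It also commutes with the
arrows, so all $t_i$ are equal.

(b) No arrow ends at $0$, so $J_\Gamma e_0=0$. The left hand side is a
sub-bimodule, and it remains to show that it meets $e_i\Gamma e_l$ trivially for
$i\neq 0$. If $i=j'$, then $e_i\Gamma=ke_i$, which is not killed by the generator
of $M_j$. If $1\le i\le7$, we multiply from the left with
$e_{i-1}\Gamma e_i=E$. The algebra $S$ and the algebras $S/\mathfrak a_j$ for
$j\ne2$ are polynomial rings in at least one variable, so none of their non-zero
elements is killed by $E$. For $j=2$ only the degrees $0$ and $1$ of
$S/\mathfrak a_2$ occur. There, multiplication by $z$ is injective by (S1).

(c) By Proposition \ref{prop:gluing}, a based automorphism consists of a based
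automorphism $\phi$ of $\Lambda_R$ together with an implementer of $\phi$ on each
$M_j$. By Lemma \ref{lem:beilinson} we may assume, after composing with a
diagonal automorphism of $\Gamma_R$, that $\phi$ is given by some
$h\in\GL(E_R)$. By \eqref{eq:implemented} and (S2) we have $h=cg$ with
$c\in R^\times$ and $g\in G(R)$. Composing with $g^{-1}$ and with a further
diagonal automorphism, we reach $\phi=\id$. By Lemma \ref{lem:cyclic}, the
implementers on the $M_j$ are now scalars, and so what remains is diagonal.
\end{proof}

\begin{theorem}\label{th:directed}
The algebra $\Gamma$ has finite global dimension and realizes $G$.
\end{theorem}

\begin{proof}
The global dimension is finite because the quiver has no oriented cycles. By
Lemma \ref{lem:idempotents}, every automorphism of $\Gamma_R$ is based up to an
inner one. Hence $G(R)\to\Out_R(\Gamma)$ is surjective by
Lemma \ref{lem:gamma}(c). Suppose that $g\in G(R)$ acts as conjugation by $u$.
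Then $u$ commutes with all $e_i$, so $u=\sum_it_ie_i$. Thus $g$ acts on
$e_0\Gamma_Re_1=E_R$ by a scalar, and $g=1$ by (S2).
\end{proof}

\section{The Picard group of a symmetric algebra}\label{sec:symmetric}

An algebra $B$ is \emph{symmetric} if it carries a linear form $t$ such that
$(x,y)\mapsto t(xy)$ is symmetric and non-degenerate. All symmetric algebras in
this section are of the following special kind.

\begin{definition}[Plain symmetric algebra]
An elementary symmetric algebra $(B,t)$ with radical $J$ is \emph{plain} if for
every vertex $i$ we have $e_iBe_i=ke_i\oplus ks_i$, where $s_i\in J^2$ satisfies
$Js_i=s_iJ=0$ and $t(s_i)=1$.
\end{definition}

\subsection{Trivial extensions}

Let $T:=\Gamma\oplus\Gamma^*$ be the trivial extension of the algebra $\Gamma$
from Section \ref{sec:directed}. It is symmetric with respect to
$t(x+f):=f(1)$. It is elementary, with the same vertices as $\Gamma$ and with
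radical $J_T=J_\Gamma\oplus\Gamma^*$. The group $G$ acts on $T$ by
$g\oplus g^\vee$. For $\lambda\in R^\times$ we write
$\sigma_\lambda:=\id\oplus\lambda\,\id$.

\begin{proposition}\label{prop:trivial}
\leavevmode
\begin{enumerate}[(a)]
\item
The algebra $T$ is plain, and $J_T^{10}=0$.
\item
The quiver of $T$ is obtained from that of $\Gamma$ by adding arrows, all of
which end at $0$.
\item
Every based automorphism of $T_R$ has the form $\delta\circ g\circ\sigma_\lambda$
with $\delta$ diagonal, $g\in G(R)$ and $\lambda\in R^\times$. It maps $s_0$ to
$\lambda s_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $e_j\Gamma^*e_i=(e_i\Gamma e_j)^*$. Let $s_i\in e_i\Gamma^*e_i$ be
the form with $s_i(e_i)=1$. It is annihilated by $J_T$ on both sides. If
$x\in e_i\Gamma e_j$ is an arrow and $f\in e_j\Gamma^*e_i$ satisfies $f(x)=1$,
then
\begin{equation}\label{eq:socle}
xf=s_i\qquad\text{and}\qquad fx=s_j .
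\end{equation}
Every vertex meets an arrow, so all $s_i$ lie in $J_T^2$. Finally,
$J_\Gamma^a\Gamma^*J_\Gamma^b=0$ for $a+b\ge9$, and this gives $J_T^{10}=0$.

(b) We have $J_T^2=J_\Gamma^2\oplus(J_\Gamma\Gamma^*+\Gamma^*J_\Gamma)$. The
subspace $\Gamma^*J_\Gamma$ consists of the forms that vanish on
$\{x\mid J_\Gamma x=0\}$. By Lemma \ref{lem:gamma}(b) it equals
$\Gamma^*(1-e_0)$. The additional arrows thus lie in $\Gamma^*e_0$.

(c) For $i\ne j$, at most one of $e_i\Gamma e_j$ and $e_j\Gamma e_i$ is non-zero.
Hence $e_iTe_j$ is contained either in $\Gamma$ or in $\Gamma^*$. A based
automorphism therefore preserves $\Gamma_R$, and by \eqref{eq:socle} it also
preserves $\Gamma_R^*$. By Proposition \ref{prop:gluing}, Lemma \ref{lem:dual}
and Lemma \ref{lem:gamma}(a), it has the form $\phi\oplus\lambda\phi^\vee$ with
$\lambda\in R^\times$. Now apply Lemma \ref{lem:gamma}(c) to $\phi$, and note
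that $\phi\oplus\phi^\vee$ is diagonal whenever $\phi$ is. Both $\delta$ and $g$
fix $s_0$.
\end{proof}

\subsection{A symmetric algebra without outer derivations}

It remains to get rid of the automorphisms $\sigma_\lambda$. Let $Q$ be the
quiver with the nine vertices $v_a$ and $w_{ab}$, where $a,b\in\{1,2,3\}$ and
$a\ne b$, and with the twelve arrows
\[
\alpha_{ab}:v_a\to w_{ab},\qquad \beta_{ab}:w_{ab}\to v_b .
\]
We compose paths from left to right and put $p_{ab}:=\alpha_{ab}\beta_{ab}$. The
five oriented cycles
\[
p_{12}p_{21},\quad p_{23}p_{32},\quad p_{31}p_{13}
\qquad\text{and}\qquad
p_{12}p_{23}p_{31},\quad p_{13}p_{32}p_{21}
\]
are called \emph{faces}; the first three are \emph{squares} and the last two are
\emph{hexagons}. No face visits a vertex twice. Every arrow belongs to exactly
one square and exactly one hexagon.

Define a linear form $t$ on the path algebra $kQ$ by sending a path to $1$ if it
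is a face, read from any of its vertices, and to $0$ otherwise. Then
$t(xy)=t(yx)$. Consequently $N:=\{x\mid t(xy)=0\text{ for all }y\}$ is a
two-sided ideal, and $t$ induces a non-degenerate symmetric form on
\[
C:=kQ/N .
\]
A path is non-zero in $C$ if and only if it is an initial segment of a face, read
from some vertex.

\begin{proposition}\label{prop:core}
The algebra $C$ is a plain symmetric algebra with quiver $Q$, and its radical
satisfies $J_C^7=0$. Every based automorphism of $C_R$ is diagonal. Moreover,
$C$ realizes the symmetric group $S_3$, and so $\HH^1(C)=0$.
\end{proposition}

\begin{proof}
Paths of length at least $7$ vanish, and the idempotents $e_i$ do not. Hence $C$
is elementary with the nine given vertices, and $J_C^7=0$.

A non-zero closed path of positive length at a vertex $i$ is a face. Its product
with any arrow vanishes, on either side. Two faces read from $i$ therefore pair
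with every path in the same way, so they define the same element $s_i$ of $C$.
This shows that $C$ is plain.

Let $\gamma:i\to j$ be an arrow. One of $i$ and $j$ is a vertex $w_{ab}$, which
has only one incoming and one outgoing arrow. Every path of positive length from
$i$ to $j$ thus begins or ends with $\gamma$. If it is non-zero, it does not
visit a vertex twice, and so it equals $\gamma$. Hence $e_iCe_j=k\gamma$ and
$e_iJ_C^2e_j=0$. In particular, the quiver of $C$ is $Q$.

A based automorphism of $C_R$ consequently multiplies each arrow $\gamma$ by a
unit $c_\gamma$. It multiplies each face by the product of the units of its
arrows. Any two faces have a vertex $i$ in common, where both represent $s_i$.
So this product is the same unit $\lambda$ for all five faces. Computing
$\prod_\gamma c_\gamma$ once from the squares and once from the hexagons gives
\[
\lambda^3=\lambda^2 ,
\]
and hence $\lambda=1$. The six arrows $\alpha_{ab}$ together with $\beta_{12}$
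and $\beta_{23}$ form a spanning tree of $Q$. After composing with a diagonal
automorphism we may assume that $c_\gamma=1$ on this tree. The first two squares
then give $c_{\beta_{21}}=c_{\beta_{32}}=1$. The first hexagon gives
$c_{\beta_{31}}=1$, and the third square gives $c_{\beta_{13}}=1$. Thus the
automorphism was diagonal.

A symmetry of $Q$ permutes the three vertices $v_a$, since these are the vertices
with two outgoing arrows, and it is determined by this permutation. Every such
permutation preserves the set of faces, so $S_3$ acts on $C$. Inner automorphisms
induce the trivial symmetry. By Lemma \ref{lem:idempotents} we conclude that
$S_3\to\Out_R(C)$ is bijective. Lemma \ref{lem:realize} gives $\HH^1(C)=0$.
\end{proof}

\begin{remark}\label{rem:core}
\leavevmode
\begin{enumerate}[(1)]
\item
The Cartan matrix of $C$ can be read off from the faces. Its diagonal entries are
$2$. The entries between two distinct vertices $v_a$ and $v_b$ are also $2$. For
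example, the paths $p_{12}$ and $p_{13}p_{32}$ pair with $p_{21}$ and
$p_{23}p_{31}$ by the invertible matrix
$\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The entries between
a vertex $v_a$ and a vertex $w_{bc}$ are $1$. Two distinct vertices of type $w$
have entry $1$ if they lie on a common face, and $0$ otherwise. Altogether,
$\dim C=18+36+30=84$.
\item
This matrix is not positive definite, whereas the Cartan matrix of a block is. So
neither $C$ nor any algebra that contains $C$ as a corner is Morita equivalent to
a block of a group algebra.
\item
Over $\mathbb R$ or $\mathbb C$, it is shown in \cite[Section 3.1]{KLW} that all
bimodules between algebras with vanishing $\HH^1$ are implementing. By
Proposition \ref{prop:core}, this class of algebras contains non-semisimple
symmetric ones.
\end{enumerate}
\end{remark}

\subsection{Connected sums}

Let $(B,t)$ and $(B',t')$ be plain symmetric algebras, each with a chosen vertex.
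Let $s\in B$ and $s'\in B'$ be the socle elements at these vertices, and let
$\chi:B\to k$ and $\chi':B'\to k$ be the corresponding algebra homomorphisms.
Then $sb=bs=\chi(b)s$, and hence $t(sb)=\chi(b)$. The same holds for $B'$.

\begin{definition}[Connected sum]
Put $F:=\{(b,b')\in B\times B'\mid\chi(b)=\chi'(b')\}$. The \emph{connected sum}
of $B$ and $B'$ is the algebra $B\#B':=F/k(s,-s')$.
\end{definition}

\begin{lemma}\label{lem:sum}
The algebra $B\#B'$ is a plain symmetric algebra. Its quiver is the union of the
quivers of $B$ and $B'$, with the two chosen vertices identified. The corners
that belong to the vertices of $B$ and of $B'$ are isomorphic to $B$ and $B'$,
and together they span $B\#B'$. Under these isomorphisms $s=s'$.
\end{lemma}

\begin{proof}
The subalgebra $F$ is a hyperplane in $B\times B'$. With respect to the
non-degenerate form given by $t+t'$, its orthogonal complement is the line
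$k(s,-s')$, which is an ideal of $F$. Hence $t+t'$ makes the quotient symmetric.

Let $e$ and $e'$ be the idempotents of the chosen vertices. As idempotents of
$B\#B'$ we take $(e,e')$ and the remaining idempotents of $B$ and $B'$. Since
$e'B'e'=ke'\oplus ks'$, the map $b\mapsto(b,\chi(b)e')$ is an isomorphism from
$B$ onto the first corner. The second corner is treated in the same way. The
components between a remaining vertex of $B$ and a remaining vertex of $B'$
vanish, so the two corners span. The radical is $(J\oplus J')/k(s,-s')$, where
$JJ'=J'J=0$. As $s\in J^2$ and $s'\in J'^2$, the quiver is as claimed, and the
algebra is plain.
\end{proof}

We now define
\[
A:=T\#C ,
\]
formed at the vertex $0$ of $T$ and the vertex $w_{12}$ of $C$. The action of $G$
on $T$ fixes $s_0$ and preserves $\chi$. Together with the trivial action on $C$,
it therefore induces an action of $G$ on $A$ by based automorphisms.

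\begin{lemma}\label{lem:quiver}
The quiver of $A$ has no non-trivial symmetry.
\end{lemma}

\begin{proof}
Call an arrow \emph{single} if no other arrow has the same source and target. An
oriented cycle without repeated vertices lies in the quiver of $T$ or in $Q$,
because these have only one vertex in common. In the first case it passes through
$0$, by Proposition \ref{prop:trivial}(b). It then continues from $0$ to $1$,
along an arrow that is not single. Hence the vertices of $Q$ are exactly those
that lie on a cycle of single arrows, and every symmetry preserves $Q$.

The vertex $0=w_{12}$ is the only vertex of $Q$ from which an arrow leaves $Q$,
so it is fixed. Its neighbours $v_1$ and $v_2$ in $Q$ are then fixed as well, and
so is all of $Q$. Finally, the symmetry preserves the quiver of $T$ with the
arrows into $0$ deleted. This is the quiver of $\Gamma$, which has no non-trivial
symmetry.
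\end{proof}

We arrive at our main result.

\begin{theorem}\label{th:main}
Let $k$ be a field and let $G$ be an affine group scheme of finite type over $k$.
Then $G$ is realized by a connected, non-semisimple, elementary symmetric
algebra with $23$ simple modules whose radical satisfies $J^{10}=0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sum}, the algebra $A$ is elementary and symmetric. Its quiver
is connected and has $15+9-1=23$ vertices. Propositions \ref{prop:trivial} and
\ref{prop:core} give $J^{10}=0$.

Let $\phi$ be an automorphism of $A_R$. By Lemmas \ref{lem:idempotents} and
\ref{lem:quiver}, we may assume after composing with an inner automorphism that
$\phi$ is based. It then restricts to based automorphisms of the corners $C_R$
and $T_R$, and it is determined by these restrictions. The first is diagonal by
Proposition \ref{prop:core}, so it fixes the common socle element $s_0$. The
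second has the form $\delta\circ g\circ\sigma_\lambda$ by
Proposition \ref{prop:trivial}, and it maps $s_0$ to $\lambda s_0$. Therefore
$\lambda=1$. The two diagonal automorphisms are given by families of units, which
we may rescale so that they agree at the common vertex. Thus $\phi$ is the
composite of a diagonal automorphism of $A_R$ and $g$. This shows that
$G(R)\to\Out_R(A)$ is surjective.

Suppose that $g\in G(R)$ acts as conjugation by a unit $u$. Then $u$ commutes
with all $e_i$. Since $A$ is plain, $u=\sum_i(t_ie_i+r_is_i)$ with
$t_i\in R^\times$ and $r_i\in R$. The elements $s_i$ annihilate the radical, so
$g$ acts on $e_0A_Re_1=E_R$ by the scalar $t_0t_1^{-1}$. By (S2), $g=1$.
\end{proof}

\subsection{Picard groups and Lie algebras}

Combining Theorem \ref{th:main} with Lemma \ref{lem:realize} gives the following.

\begin{corollary}\label{cor:pic}
For every affine group scheme $G$ of finite type over $k$, there is a connected
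non-semisimple symmetric algebra $A$ with $\Pic(A)\cong G(k)$ and
$\HH^1(A)\cong\Lie(G)$. In particular, every finite group is the Picard group of
such an algebra with $\HH^1(A)=0$.
\end{corollary}

For the classification of the Lie algebras we use two standard facts; see
\cite{DG,Mi}. In characteristic zero, affine group schemes of finite type are
smooth, and the functor $\Lie$ commutes with images of homomorphisms and with
quotients by closed normal subgroups, which are again affine. In characteristic
$p>0$, every finite-dimensional restricted Lie algebra is the Lie algebra of a
finite group scheme.

\begin{corollary}\label{cor:lie}
For a finite-dimensional Lie algebra $\mathfrak g$ over $k$, the following are
equivalent.
\begin{enumerate}[(a)]
\item
$\mathfrak g\cong\HH^1(A)$ for some finite-dimensional algebra $A$.
\item
$\mathfrak g\cong\HH^1(A)$ for some finite-dimensional algebra $A$ of finite
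global dimension.
\item
$\mathfrak g\cong\HH^1(A)$ for some connected non-semisimple symmetric algebra
$A$.
\item
$\mathfrak g$ is isomorphic to the Lie algebra of a linear algebraic group, if
$k$ has characteristic zero, or $\mathfrak g$ admits a $p$-operation, if $k$ has
characteristic $p>0$.
\end{enumerate}
In characteristic $p$, any given $p$-operation on $\mathfrak g$ can be realized
in (b) and (c).
\end{corollary}

\begin{proof}
Under (d), $\mathfrak g$ is the (restricted) Lie algebra of an affine group
scheme of finite type. Theorems \ref{th:directed} and \ref{th:main} together with
Lemma \ref{lem:realize} then give (b) and (c). Each of these implies (a).

Assume (a). In characteristic $p$, the $p$-th power of a derivation is a
derivation, and the inner derivations form an ideal that is closed under $p$-th
powers. Hence $\HH^1(A)$ is restricted. In characteristic zero, the automorphism
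group of $A$ is a linear algebraic group whose Lie algebra consists of all
derivations. The image of the unit group of $A$ is a closed normal subgroup whose
Lie algebra consists of the inner derivations. The quotient is a linear algebraic
group with Lie algebra $\HH^1(A)$.
\end{proof}

For instance, every semisimple Lie algebra in characteristic zero is the first
Hochschild cohomology of a symmetric algebra. So is every simple restricted Lie
algebra in positive characteristic.

\appendix

\section{Group schemes as stabilizers}\label{sec:stab}

Here we construct the linear data used in Section \ref{sec:directed}. The last
step of the proof is Chevalley's argument. The preceding steps keep the number
and the degrees of the subspaces independent of the group.

\begin{proposition}\label{prop:stab}
Let $G$ be an affine group scheme of finite type over $k$. Then there are a
representation $E$ of $G$ with $\dim E\ge2$, a fixed vector $z\neq0$, and
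$G$-stable subspaces $L_2\subseteq\Sym^2E$ and
$L_1,L_3,\dots,L_7\subsetneq E$ that satisfy (S1) and (S2).
\end{proposition}

\begin{proof}
Embed $G$ as a closed subgroup scheme of $\GL_n$ for some $n\geq1$. Let $x_{ab}$
be the matrix coordinates, and let $\mathfrak b$ be the kernel of
$k[x]\to\mathcal O(G)$. Then $G(R)$ is the set of $g\in\GL_n(R)$ on which
$\mathfrak b$ vanishes. Choose $m\ge1$ such that $\mathfrak b$ is generated by
polynomials of degree at most $m$.

Introduce further variables $y_{ab}$ for $1\le a\le n+1$ and $1\le b\le n$. Let
$E$ be the quotient of $k[x,y]$ by all monomials of degree greater than $m$. This
is a commutative algebra, and we let $z$ be its unit. As a vector space we
identify $E$ with the polynomials of degree at most $m$. The group $\GL_n$ acts
on $E$ by algebra automorphisms, through
\[
x_{ab}\mapsto\sum_c x_{ac}\,g_{cb},\qquad y_{ab}\mapsto\sum_c y_{ac}\,g_{cb}.
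\]
With $a$ and $b$ running over all admissible values, we define
\begin{align*}
L_1&:=kz, & L_2&:=\ker(\Sym^2E\to E),\\
L_3&:=\mathrm{span}\{x_{ab}\}, & L_4&:=\mathrm{span}\{y_{ab}\},\\
L_5&:=\mathrm{span}\{x_{ab}+y_{ab}\}, & L_6&:=\mathrm{span}\{x_{ab}+y_{a+1,b}\},
\end{align*}
where $\Sym^2E\to E$ is the multiplication. Finally, $L_7$ consists of the
elements of $\mathfrak b$ of degree at most $m$. The first six subspaces are
stable under $\GL_n$. The last is stable under $G$, because right translations by
$G$ preserve both $\mathfrak b$ and the degree. The subspaces $L_3,\dots,L_7$ do
not contain $z$, and $L_1\neq E$. Multiplication by $z$, followed by
$\Sym^2E/L_2\cong E$, is the identity. This gives (S1).

If $cg$ acts trivially on $E_R$, then $c=1$ because $g$ fixes $z$, and then $g=1$
because $g$ fixes the $x_{ab}$. It remains to show that every $h\in\GL(E_R)$
that preserves the seven submodules has the form $cg$.

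As $h$ preserves $Rz$, we may divide by a unit and assume that $h(z)=z$. For
$f,f'\in E_R$, the element $f\cdot f'-z\cdot(ff')$ of $\Sym^2E_R$ lies in
$(L_2)_R$. Applying $h$ and multiplying out gives $h(f)h(f')=h(ff')$. Thus $h$ is
an algebra automorphism.

Write the restrictions of $h$ to $(L_3)_R$ and $(L_4)_R$ as block matrices
$(P_{a'a})$ and $(P'_{a'a})$, where the blocks are $n\times n$ matrices indexed
by the first subscript of the variables. The submodules $(L_5)_R$ and $(L_6)_R$
are the graphs of two maps $(L_3)_R\to(L_4)_R$, and $h$ commutes with these maps.
For $1\le a,a'\le n$ this says
\[
P'_{a'a}=P_{a'a}=P'_{a'+1,a+1},\qquad P'_{n+1,a}=0,\qquad P'_{1,a+1}=0 .
\]
So $P'$ is constant along its diagonals. Each diagonal above the main one meets
the first row, and each diagonal below it meets the last row. Hence $P'$ and $P$
are block diagonal, with all diagonal blocks equal to one matrix
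$g\in\GL_n(R)$. The automorphisms $h$ and $g$ agree on generators, so $h=g$.

For $f\in L_7$, the polynomial $X\mapsto f(Xg)$ now lies in $\mathfrak b_R$.
Evaluating it at the identity matrix gives $f(g)=0$. Since $L_7$ generates
$\mathfrak b$, we obtain $g\in G(R)$.
\end{proof}

\end{document}
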